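# An elementary proof of the volume bounds for covering minima

Claude

*Autonomous unpublished manuscript*

**Abstract.** González Merino and Henze (Schymura) bounded the volume of a convex body from below in terms of its covering minima, and found the sharp bounds for unconditional bodies. Their bound for a single covering minimum rests on Banaszczyk's flatness theorem. We prove a stronger bound from Minkowski's first theorem and the Cauchy–Schwarz inequality, by projecting along one lattice vector at a time. The same induction gives both of their bounds for the product of the covering minima. We also correct the equality statement for the product in the unconditional case.

## 1. Results

Let $K\subset\mathbb R^n$ be a convex body and $\Lambda$ a lattice of full rank. The *covering minima* of Kannan and Lovász [KL] are

$$\mu_i=\inf\{t>0:\ tK+\Lambda\text{ meets every affine subspace of codimension }i\},\qquad 1\le i\le n.$$

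Put $V=\operatorname{vol}K$ and $\delta=V/\det\Lambda$. Clearly $\mu_1\le\dots\le\mu_n$. By compactness $\mu_nK+\Lambda=\mathbb R^n$. A covering has density at least one, so

$$\mu_n^n\,\delta\ge1.\tag{1}$$

We call $K$ *unconditional* if it is symmetric in every coordinate hyperplane. In statements about unconditional bodies, the lattice is always $\mathbb Z^n$.

**Theorem 1.**

(a) *If $K=-K$, then for $1\le i\le n$,*
$$\mu_i^n\,\delta\ \ge\ \mu_1^{\,n-i}\mu_i^{\,i}\,\delta\ \ge\ \Big(\frac{i!}{n!}\Big)^2\ \ge\ \frac{i!}{n!}\,n^{-(n-i)}.$$

(b) *For every $K$, we have $\mu_1\cdots\mu_n\,\delta\ge1/n!$.*

(c) *If $K$ is unconditional, then $\mu_1\cdots\mu_n\,V\ge1$.*

Let $P_{n,i}$ be the convex hull of the vectors in $\{0,\pm1\}^n$ with exactly $i$ nonzero entries. Write $x_1^*\ge\dots\ge x_n^*$ for the numbers $|x_1|,\dots,|x_n|$ in decreasing order.

**Theorem 2.** *Let $K$ be unconditional.*

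(a) *For $1\le i\le n$,*
$$\mu_i^nV\ \ge\ \mu_i(P_{n,i})^n\operatorname{vol}P_{n,i}=2^{-n}\operatorname{vol}P_{n,i},$$
*with equality if and only if $K=P_{n,i}/(2\mu_i)$.*

(b) *Equality holds in Theorem 1(c) if and only if $K=\{x:\sum_kw_kx_k^*\le1\}$ for some $w_1\ge\dots\ge w_n\ge0$ with $w_1>0$.*

### Previous work

These theorems cover the main results of [GH], namely its Theorems 3.1(i), 3.4, 4.3 and 4.5. All numbering and comments refer to the arXiv version of May 2016.

In place of Theorem 1(a), [GH] proves

$$\mu_i^n\,\delta\ge\frac{i!}{n!}\,F^{-(n-i)},\qquad F=c\,n(1+\log n).\tag{2}$$

That proof combines Jarník's inequality, the Kannan–Lovász projection formula, the Rogers–Shephard inequality, and the flatness theorem $\mu_n\le F\mu_1$. The value of $F$ is Banaszczyk's [Ba], and depends on Gaussian measures on lattices and the theory of $K$-convexity. Recent work in high-dimensional convex geometry gives the flatness bounds $O(n\log n)$ [Bi] and $O(n\sqrt{\log n})$ [SL] for all convex bodies.

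For small $i$, deeper tools give better estimates than (2) or Theorem 1(a). Kuperberg's theorem [Ku] yields $\mu_1^n\delta\ge(\pi/4)^n/n!$ for symmetric $K$. Lian and Xue [LX] derive the sharp constants for $i=1$ from Mahler's inequality, a proof of which was announced in 2026. Related density estimates appear in [MM].

Theorem 1(b) is the bound for the covering product still quoted in [X]. The conjectured sharp constant is $(n+1)/2^n$, proved for $n=2$ by Schnell [Sl].

### What is new

The main contribution is Proposition 4(a) and its short proof, which removes all four cited ingredients from the proof of (2). It gives (2) with $F=n$. The cross-polytope has $\mu_n=n\mu_1$, so no improvement of the flatness theorem can make (2) stronger than Theorem 1(a).

The induction is the one used for Theorem 1(b) in [GH]. Here it proves all three inequalities, and in particular gives (c) without a triangulation.

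Theorem 2 uses the same inscribed polytopes as [GH], with an explicit formula in place of the analysis of their convex hull. Part (b) corrects the equality condition of [GH], which is necessary but not sufficient.

Section 5 is not needed for Theorems 1 and 2. It removes the symmetry assumption from Theorem 1(a) and treats two supplementary statements of [GH]. One of these, the conditional Theorem 3.1(ii), is proved only under the hypothesis that its original proof uses. Section 5.2 explains how this differs from the stated hypothesis.

## 2. Tools

We use the following textbook facts [Gr, Sr].

**Minkowski's first theorem.** If $C=-C$ is a convex body and $\Gamma$ is a lattice of full rank, then some nonzero $\gamma\in\Gamma$ has
$$\|\gamma\|_C\le2(\det\Gamma/\operatorname{vol}C)^{1/n}.$$
Taking $C=[-1,1]^n$ gives a nonzero $\gamma\in\Gamma$ of Euclidean length $|\gamma|\le\sqrt n\,(\det\Gamma)^{1/n}$.

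**Volume and shadow formulas.** Let $n\ge2$. Put
$$h(\nu)=\max_{x\in K}\langle x,\nu\rangle,\qquad p(z)=|z|\operatorname{vol}_{n-1}(K|z^\perp),\qquad p(0)=0,$$
where $K|z^\perp$ is the orthogonal projection. Let $\sigma$ be the surface area measure of $K$ on the unit sphere. For a polytope, it places the area of each facet at the outer unit normal of that facet. Then

$$\int h\,d\sigma=nV,\qquad\int\langle z,\nu\rangle_+\,d\sigma(\nu)=p(z).\tag{3}$$

Since $p(z)=p(-z)$, it follows that $\int\langle z,\nu\rangle\,d\sigma=0$ and $\int|\langle z,\nu\rangle|\,d\sigma=2p(z)$.

**Lemma 3.** *If $K$ contains a translate of $[0,z_1]+\dots+[0,z_m]$, then $\sum_jp(z_j)\le nV$.*

*Proof.* If $x$ is the translation vector, then $\langle x,\nu\rangle+\sum_j\langle z_j,\nu\rangle_+\le h(\nu)$ for all $\nu$. Integrate against $\sigma$. ∎

This is a standard case of the monotonicity of mixed volumes. Xue [X, Lemma 4.2] uses it in a similar induction for a different family of minima.

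## 3. Proof of Theorem 1

**Proposition 4.** *Let $n\ge2$. There is a nonzero $z\in\Lambda$ with*

(a) *$p(z)/V\le n^2\mu_1$, if $K=-K$;*

(b) *$p(z)/V\le n\mu_n$, for arbitrary $K$;*

(c) *$p(z)/V\le\mu_n$ and $z\in\{e_1,\dots,e_n\}$, if $K$ is unconditional.*

*Proof.* (a) By (3), $h\,d\sigma/(nV)$ is a probability measure. Choose $\nu$ with this law and put $Y=\nu/h(\nu)$. Then $Y$ lies in the polar body $K^\circ=\{h\le1\}$. Let $M=\mathbb E\,YY^{\mathsf T}$. By Cauchy–Schwarz,

$$\frac{p(z)}V=\frac n2\,\mathbb E|\langle z,Y\rangle|\le\frac n2\,|M^{1/2}z|\qquad(z\in\mathbb R^n).$$

In particular $M$ is positive definite. Put $D=(\sqrt{\det M}\,\det\Lambda)^{1/n}$. Minkowski's theorem for the lattice $M^{1/2}\Lambda$ gives a nonzero $z\in\Lambda$ with

$$p(z)/V\le\tfrac12\,n^{3/2}D.\tag{4}$$

It remains to bound $D$. For independent copies $Y_1,\dots,Y_n$ of $Y$, expanding the determinant gives

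$$\mathbb E\det(Y_1,\dots,Y_n)^2=\sum_{\pi,\rho\in S_n}\operatorname{sgn}(\pi\rho)\prod_jM_{\pi(j),\rho(j)}=n!\det M.$$

So some $y_1,\dots,y_n\in K^\circ$ have $|\det(y_1,\dots,y_n)|\ge\sqrt{n!\det M}$. The cross-polytope with vertices $\pm y_j$ lies in $K^\circ$, whence
$$\operatorname{vol}K^\circ\ge2^n\sqrt{\det M/n!}.$$
Minkowski's theorem for $K^\circ$ and the dual lattice $\Lambda^*$ now gives a nonzero $u\in\Lambda^*$ with
$$h(u)\le(n!)^{1/(2n)}/D\le\sqrt n/D.$$

The functional $\langle u,\cdot\rangle$ is integral on $\Lambda$. Thus $tK+\Lambda$ can meet the hyperplane $\langle u,x\rangle=\frac12$ only if $t\,h(u)\ge\frac12$. Hence $\mu_1h(u)\ge\frac12$, and so $D\le2\sqrt n\,\mu_1$. Substitute this in (4).

(b) The lattice translates of $\mu_nK$ form a locally finite cover of $\mathbb R^n$ by compact sets. By connectedness, two of them meet. So $K$ contains a translate of $[0,z/\mu_n]$ for some nonzero $z\in\Lambda$. Apply Lemma 3.

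(c) The point $(\frac12,\dots,\frac12)$ is covered, so $\mu_nK$ contains a point with all $|x_j|\ge\frac12$. Being unconditional and convex, it contains $[-\frac12,\frac12]^n$. Lemma 3 gives $\sum_jp(e_j)\le n\mu_nV$. Take the smallest term. ∎

The matrix $M$ defines, up to scaling, the ellipsoid of Lutwak, Yang and Zhang [LYZ]. Applying Minkowski's theorem to both a lattice and its dual goes back to Mahler [Ma].

*Proof of Theorem 1.* Let $n\ge2$ and take $z$ from the relevant case of Proposition 4. Since $p$ is homogeneous, we may assume that $z$ is primitive. Use primes for the quantities attached to the pair $(K|z^\perp,\Lambda|z^\perp)$. Then

$$\delta'=\frac{p(z)}V\,\delta,\qquad\mu_j'\le\mu_j\quad(1\le j\le n-1).$$

The identity holds because $\det(\Lambda|z^\perp)=\det\Lambda/|z|$. The inequality holds because taking preimages under the projection preserves the codimension of an affine subspace. The projected body is symmetric in case (a). In case (c) it is unconditional, with lattice $\mathbb Z^{n-1}$.

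In (a), only the middle inequality needs proof. Fix $i$ and use induction on $n\ge i$. The case $n=i$ is (1), and for $n>i$,

$$\mu_1^{n-i}\mu_i^i\,\delta\ \ge\ \frac1{n^2}(\mu_1')^{n-1-i}(\mu_i')^i\,\delta'\ \ge\ \frac1{n^2}\Big(\frac{i!}{(n-1)!}\Big)^2=\Big(\frac{i!}{n!}\Big)^2.$$

In (b) and (c), the case $n=1$ is (1). For $n\ge2$,
$$\mu_1\cdots\mu_n\,\delta\ \ge\ c\,\mu_1'\cdots\mu_{n-1}'\,\delta',$$
with $c=1/n$ in (b) and $c=1$ in (c). Induction finishes the proof. ∎

## 4. Proof of Theorem 2

Let $\|\cdot\|$ be the norm with unit ball $K$. For $J\subset[n]=\{1,\dots,n\}$, let $\mathbf 1_J$ be its indicator vector and $\mathbb R^J$ the corresponding coordinate subspace.

**(a)** Suppose that $tK+\mathbb Z^n$ meets every affine subspace of codimension $i$. For $|J|=i$, it then meets $\{x:x_j=\frac12\text{ for }j\in J\}$. So $tK$ contains a point with $|x_j|\ge\frac12$ for all $j\in J$. Unconditionality gives $tK\supset\frac12P_{n,i}$.

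Conversely, this inclusion implies that $tK+\mathbb Z^n$ contains every $\mathbb R^J$ with $|J|=i$. Every affine subspace of codimension $i$ meets one of these, since its direction space has a coordinate complement (compare [Kr, Theorem 1.3]). Therefore

$$2\mu_i=\max_{|J|=i}\|\mathbf 1_J\|.\tag{5}$$

In particular $\mu_iK\supset\frac12P_{n,i}$ and $\mu_i(P_{n,i})=\frac12$. This proves (a), including the equality case.

**(b)** Put $\mu_0=0$ and $x_{n+1}^*=0$, and define

$$N(x)=\sum_{k=1}^n2\mu_k(x_k^*-x_{k+1}^*)=\sum_{k=1}^n2(\mu_k-\mu_{k-1})x_k^*,\qquad B=\{N\le1\}.$$

The vector $(|x_1|,\dots,|x_n|)$ equals $\sum_k(x_k^*-x_{k+1}^*)\mathbf 1_{J_k}$, where $J_k$ indexes its $k$ largest entries. So (5) gives $\|x\|\le N(x)$, that is, $B\subset K$.

Fixing the signs of the $x_j$ and the order of the $|x_j|$ divides $\mathbb R^n$ into $2^nn!$ cones. On each cone, the unimodular substitution $y_k=x_k^*-x_{k+1}^*$ turns $B$ into the simplex $\{y\ge0:\sum_k2\mu_ky_k\le1\}$. Hence
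$$\operatorname{vol}B=\frac1{\mu_1\cdots\mu_n}.$$
Since $B$ is closed, equality in Theorem 1(c) holds exactly when $K=B$, that is, when $\|\cdot\|=N$.

Suppose $\|\cdot\|=N$, and put $w_k=2(\mu_k-\mu_{k-1})$. Then $w_k\ge0$ and $w_1>0$. For $1\le k<n$, the triangle inequality gives
$$2\mu_{k-1}+2\mu_{k+1}=N\big(\mathbf 1_{[k]}+\mathbf 1_{[k-1]\cup\{k+1\}}\big)\le4\mu_k,$$
so $w_{k+1}\le w_k$.

Conversely, any weights as in the theorem define an unconditional norm $\sum_kw_kx_k^*$, because this sum is the maximum of $\langle w,\cdot\rangle$ over the signed permutations of $x$. For this norm, (5) gives $2\mu_k=w_1+\dots+w_k$. So the norm equals $N$. ∎

**Comparison with [GH].** Theorem 4.5 there states that equality holds if and only if $K$ equals
$$Q=\operatorname{conv}\bigcup_k\frac1{2\mu_k}P_{n,k}.$$
The simplices above have their vertices in $Q$, so $B\subset Q\subset K$ and the condition is necessary.

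It is not sufficient. The cuboctahedron $K=P_{3,2}$ has volume $20/3$, and by (5) its covering minima are $\frac12,\frac12,\frac34$. Thus $K=Q$, but $\mu_1\mu_2\mu_3V=5/4$.

The missing condition is concavity of the sequence $0,\mu_1,\dots,\mu_n$. We showed above that it is necessary. When it holds, $B$ is convex and contains the vertices of $Q$, so $B=Q$.

## 5. Supplements

### 5.1. Theorem 1(a) holds for every convex body

This extension goes beyond [GH] and uses one further result. Reisner [R] proved that every full-dimensional origin-symmetric zonoid $Z\subset\mathbb R^n$ satisfies $\operatorname{vol}Z\operatorname{vol}Z^\circ\ge4^n/n!$.

By (3), $p$ is the support function of such a zonoid $Z$. Apply Minkowski's theorem to $(Z^\circ,\Lambda)$ and to $(Z,\Lambda^*)$. This gives $s>0$ and nonzero vectors $z\in\Lambda$ and $u\in\Lambda^*\cap sZ$ with
$$s\,p(z)\le(n!)^{1/n}\le n.$$

For $x,y\in K$, Lemma 3 gives $\langle u,x-y\rangle\le s\,p(x-y)\le snV$. If $tsnV<1$, then $tK+\Lambda$ therefore misses a hyperplane orthogonal to $u$. So $\mu_1snV\ge1$, and $p(z)/V\le n^2\mu_1$. The induction of Section 3 applies unchanged.

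### 5.2. Coordinate sections

Theorem 3.1(ii) of [GH] asserts that $\mu_i^nV\ge(i!)^{n/i}/n!$ if $\mu_iK+\mathbb Z^n$ contains every $\mathbb R^J$ with $|J|=i$. Its proof uses the hypothesis only in the form

$$\operatorname{vol}_i(\mu_iK\cap\mathbb R^J)\ge1\qquad(|J|=i).\tag{6}$$

Condition (6) holds if each $\mathbb R^J$ is covered using translations from $\mathbb Z^n\cap\mathbb R^J$. It does not follow when all integer translations are allowed. For example, the parallelogram spanned by $(2,1)$ and $(1,1)$ tiles the plane and has $\mu_1=1$, but its vertical chords have length at most $\frac12$.

We prove the bound under (6), and make no claim under the literal wording. The argument is essentially Meyer's [Me], whose inequality [GH] cites. Apply the following to $\mu_iK$.

**Proposition 5.** *If $\operatorname{vol}_i(K\cap\mathbb R^J)\ge1$ whenever $|J|=i$, then $n!\,V\ge(i!)^{n/i}$.*

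*Proof.* Use induction on $n\ge i$, the case $n=i$ being trivial.

Steiner symmetrization in $e_j^\perp$ preserves $V$. It symmetrizes the section $K\cap\mathbb R^J$ if $j\in J$, and can only enlarge it if $j\notin J$. Symmetrizing for $j=1,\dots,n$, we may therefore assume that $K$ is unconditional. Then $A_j=\operatorname{vol}_{n-1}(K\cap e_j^\perp)$ equals $p(e_j)$.

For $x\in K$, Lemma 3 applied to the box $\prod_j[-|x_j|,|x_j|]$ gives $\sum_j2|x_j|A_j\le nV$. So $K$ lies in a cross-polytope of volume $(nV)^n/(n!\prod_jA_j)$. Rearranging and using the induction hypothesis, we obtain
$$(n!\,V)^{n-1}\ge\prod_j\big((n-1)!\,A_j\big)\ge(i!)^{n(n-1)/i}.\qquad∎$$

### 5.3. The conjectured extremal simplex

Let $v_0=-(1,\dots,1)$, let $v_j=e_j$ for $1\le j\le n$, and put $T=\operatorname{conv}\{v_0,\dots,v_n\}$. Proposition 4.8(i) of [GH] proves $\mu_n(T,\mathbb Z^n)=n/2$ using quotient lattice graphs; see [CSS] for a weighted version. An averaging argument suffices. Braces below denote fractional parts.

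Write any $x\in\mathbb R^n$ as $\sum_{j=0}^nx_jv_j$. Since $\sum_jv_j=0$, for each $k$ the point $x$ is congruent modulo $\mathbb Z^n$ to
$$\sum_j\{x_j-x_k\}v_j\in s_kT,\qquad s_k=\sum_j\{x_j-x_k\}.$$
From $\{a\}+\{-a\}\le1$ we get $\sum_ks_k\le\binom{n+1}2$, so some $s_k\le n/2$. As $0\in T$, this proves $\mu_n\le n/2$.

Conversely, suppose $\sum_j\frac j{n+1}v_j$ is congruent to $\sum_ja_jv_j$ with all $a_j\ge0$. Then $a_j-a_0\equiv j/(n+1)\pmod1$. So the $a_j$ are at mutual distance at least $1/(n+1)$, and
$$\sum_ja_j\ge\frac{0+1+\dots+n}{n+1}=\frac n2.$$
Hence $\mu_n\ge n/2$.

## References

[Ba] W. Banaszczyk, Inequalities for convex bodies and polar reciprocal lattices in $\mathbb R^n$ II: Application of $K$-convexity, *Discrete Comput. Geom.* 16 (1996), 305–311.

[Bi] P. Bizeul, Optimal $MM^*$ bounds for convex bodies, arXiv:2607.29458.

[CSS] G. Codenotti, F. Santos and M. Schymura, The covering radius and a discrete surface area for non-hollow simplices, *Discrete Comput. Geom.* 67 (2022), 65–111.

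[GH] B. González Merino and M. Henze (Schymura), On densities of lattice arrangements intersecting every $i$-dimensional affine subspace, arXiv:1605.00443; *Discrete Comput. Geom.* 58 (2017), 663–685.

[Gr] P. M. Gruber, *Convex and Discrete Geometry*, Springer, 2007.

[KL] R. Kannan and L. Lovász, Covering minima and lattice-point-free convex bodies, *Ann. of Math.* 128 (1988), 577–602.

[Kr] K. Krivokuća, Upper bounds on covering minima of convex bodies, arXiv:2601.15173.

[Ku] G. Kuperberg, From the Mahler conjecture to Gauss linking integrals, *Geom. Funct. Anal.* 18 (2008), 870–892.

[LX] Y. Lian and F. Xue, A note on consequences of Mahler's inequalities, arXiv:2610.34396.

[LYZ] E. Lutwak, D. Yang and G. Zhang, A new ellipsoid associated with convex bodies, *Duke Math. J.* 104 (2000), 375–390.

[Ma] K. Mahler, Ein Übertragungsprinzip für konvexe Körper, *Časopis Pěst. Mat. Fys.* 68 (1939), 93–102.

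[Me] M. Meyer, A volume inequality concerning sections of convex sets, *Bull. London Math. Soc.* 20 (1988), 151–155.

[MM] E. Makai, Jr. and H. Martini, Density estimates for $k$-impassable lattices of balls and general convex bodies in $\mathbb R^n$, arXiv:1612.01307.

[R] S. Reisner, Zonoids with minimal volume-product, *Math. Z.* 192 (1986), 339–346.

[SL] *Strongly log-concave measures and lattices*, preprint, arXiv:2610.29238.

[Sl] U. Schnell, A Minkowski-type theorem for covering minima in the plane, *Geom. Dedicata* 55 (1995), 247–255.

[Sr] R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014.

[X] F. Xue, On $\kappa$-covering minima, arXiv:2610.39034.
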